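\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\DI}{\mathrm{DI}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weighted singular vectors in $\R^2$]{A short proof of the dimension formula for weighted singular vectors in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J13; Secondary 11K55.}
\keywords{Weighted singular vector, Hausdorff dimension, rational line, best approximation}

\begin{abstract}
For weights $w_1\ge w_2>0$ with $w_1+w_2=1$, Liao, Shi, Solan and Tamam proved that the weighted singular vectors in $\R^2$ form a set of Hausdorff dimension $2-\frac{1}{1+w_1}$. We give a short elementary proof, based on polygonal paths with rational vertices. It covers Cheung's case $w_1=w_2$ with no extra argument.
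\end{abstract}

\maketitle

\section{Introduction}

Fix $w=(w_1,w_2)$ with $w_1\ge w_2>0$ and $w_1+w_2=1$. For $x=(x_1,x_2)\in\R^2$, $\eps>0$ and $T>1$, consider the system
\begin{equation}\label{eq;system}
|qx_1-p_1|<\eps^{w_1}T^{-w_1},\qquad |qx_2-p_2|<\eps^{w_2}T^{-w_2},\qquad 0<q<T
\end{equation}
in integers $p_1,p_2,q$. By the weighted Dirichlet theorem it is always solvable when $\eps>1$. For $0<\eps<1$, let $\DI(w,\eps)$ be the set of $x$ for which it is solvable for all large $T$. The elements of
\[
\Sing(w)=\bigcap_{0<\eps<1}\DI(w,\eps)
\]
are the $w$-singular vectors.

For equal weights, Cheung \cite{c11} showed that this set has Hausdorff dimension $\frac43$. His result was extended to $\R^d$ by Cheung and Chevallier \cite{cc}, and to matrices by Das, Fishman, Simmons and Urba\'nski \cite{dfsu}. Unequal weights in the plane were settled by Liao, Shi, Solan and Tamam \cite{lsst}. The weighted formula is now known in every dimension, the lower bound being due to Kim and Park \cite{kp} and the upper bound to Yang and Zhu \cite{yz}.

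Our purpose is to give a simple proof of the planar theorem.

\begin{thm}[{\cite[Theorem 1.1]{lsst}}]\label{thm;main}
For all $w_1\ge w_2>0$ with $w_1+w_2=1$,
\[
\dim_H\Sing(w)=2-\frac{1}{1+w_1}.
\]
\end{thm}

\begin{rem}
We use nothing from the papers above. The only results quoted are Minkowski's convex body theorem, Chebyshev's lower bound for the number of primes, and the mass distribution principle. The method relies on the duality between points and lines in the plane, and we make no claim about higher dimensions.
\end{rem}

The main simplification is in the lower bound. The proof in \cite{lsst} keeps a lattice vector short along a trajectory in the space of lattices. It needs an asymptotic count of primitive vectors in three-dimensional boxes, estimates for the vectors lying on exceptional planes, and a dimension theorem for self-affine structures. For $w_1=w_2$ it appeals to \cite{c11}.

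We keep a linear form small instead, and obtain $x$ as the end of a convex polygonal path. One step of the construction picks a rational point on the current line and then a rational line through that point. Both choices are made from explicit arithmetic progressions. If the step multiplies the parameter $T$ by $K$, there are about $K^{1+w_1}$ choices for the point and $K^{w_2}$ for the line, so $K^2$ in all. No choice has to be discarded, since a determinant argument shows that different paths automatically end far apart.

The exponent in Theorem \ref{thm;main} arises as follows. Given $r$, define $T\le T'$ by $r=T^{-1-w_1}=(T')^{-1-w_2}$. Requiring the path to end in a given disc of diameter $r$ fixes all choices up to scale $T$. Between the scales $T$ and $T'$ it still restricts the second coordinate of each vertex, which leaves a proportion of about $K^{-1-w_2}$ of the choices at each step. So a random path ends in the disc with probability at most about
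\[
T^{-2}(T/T')^{1+w_2}=r^{2-\frac1{1+w_1}}.
\]

Several ingredients have a history. Building singular vectors from rational points and lines goes back to Khintchine \cite{kh}, and Laurent \cite{laurent} used alternating sequences of points and lines to prescribe Diophantine exponents. Dimension estimates from two-step constructions along rational lines appear in \cite{bcc} and in the planar part of \cite{yz}. Mirzadeh \cite{m} keeps a dual vector short to produce nonsingular vectors with prescribed escape of mass, using quantitative nondivergence. Our determinant argument is a dual form of the classical simplex lemma. The slowly growing steps, and the use of two ranges of scales in the mass estimate, follow \cite{lsst}. What is added here is a choice of points and lines that attains the exact dimension while leaving only progressions and primes to be counted.

For the upper bound we follow the scheme of \cite{c11,cc,lsst}, which sums over the possible successors in a subsequence of best approximations. As in Davenport and Schmidt \cite{ds}, we retain the middle terms of linearly independent triples; see also \cite{bcc}. These are the corners of the polygonal path through the best approximations. A single inequality links consecutive corners, so the successors can be counted by comparing areas of triangles. A different short proof of the upper bound, valid in all dimensions, is due to Yang and Zhu; an extension of it is given in \cite[\S2]{m}. Our argument also gives \cite[Theorem 1.3]{lsst} with a numerical constant.

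\begin{thm}\label{thm;improve}
For all $0<\eps<1$,
\[
2-\frac1{1+w_1}\le\dim_H\DI(w,\eps)\le 2-\frac{1}{1+w_1}+\frac{20\sqrt\eps}{1+w_1}.
\]
\end{thm}

By \cite{yz}, the order $\sqrt\eps$ cannot be improved.

In \S\ref{sec;lines} we collect three lemmas on rational points and lines. The lower bound is proved in \S\ref{sec;lower}. The upper bound, which is independent of \S\ref{sec;lower}, is proved in \S\ref{sec;upper}.

\section{Rational points and rational lines}\label{sec;lines}

The constants implied by $\ll$, $\gg$ and $\asymp$ depend at most on $w$, and $\|\cdot\|$ is the Euclidean norm. We use the following textbook facts.
\begin{itemize}
\item (Minkowski, \cite[Chapter III]{cassels}) A convex subset of $\R^3$ which is symmetric about $0$ and has volume greater than $8$ contains a nonzero point of every lattice of covolume $1$.
\item (Chebyshev, \cite[Theorem 7]{hw}) For $X\ge2$ there are $\gg X/\log X$ primes up to $X$.
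\item (Mass distribution, \cite[Chapter 4]{falconer}) Let $\mu$ be a Borel probability measure on a compact set $\cF\subset\R^2$. If $\mu(U)\le r^s$ for all closed discs $U$ of sufficiently small diameter $r$, then $\dim_H\cF\ge s$.
\end{itemize}

\subsection{Cross products}

Let $\cP$ be the set of primitive vectors $v=(p_1,p_2,q)\in\Z^3$ with $q>0$. We call them points, and write
\[
|v|=q,\qquad \widehat v=(p_1/q,\,p_2/q),\qquad y(v)=p_2/q.
\]
For $\ell=(a,b,c)\in\Z^3$ put $\ell(x)=ax_1+bx_2+c$ and $\bar\ell=(a,b)$. A rational line in $\R^2$ is the zero set of such a form with $\ell$ primitive and $\bar\ell\ne0$. The line determines $\ell$ up to sign, and we call $\pm\bar\ell$ its normals. We say that $v$ lies on $\ell$ if $\ell\cdot v=0$, that is, if $\ell(\widehat v)=0$.

If two distinct points $v,v'$ lie on the line $\ell$, then for some nonzero integer $m$
\begin{equation}\label{eq;points}
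v\times v'=m\ell\qquad\text{and}\qquad \widehat v-\widehat{v}'=\frac{m}{|v|\,|v'|}\,(-b,a).
\end{equation}
Dually, if two distinct lines $\ell,\ell'$ pass through $v$, then $\ell\times\ell'$ is a nonzero integer multiple of $v$, so that
\begin{equation}\label{eq;lines}
|ab'-a'b|\ge|v|.
\end{equation}

\begin{lem}\label{lem;coset}
Let $f,g\in\Z^3$ be orthogonal, with $f$ primitive. Then the solutions $u\in\Z^3$ of $u\times f=g$ form a coset of $\Z f$.
\end{lem}

\begin{proof}
Choose $e\in\Z^3$ with $e\cdot f=1$. Then $(e\times g)\times f=(e\cdot f)g-(g\cdot f)e=g$, so a solution exists. The integer solutions of $u\times f=0$ are the elements of $\Z f$.
\end{proof}

\begin{lem}\label{lem;pencil}
Let $v\in\cP$ and let $R\subset\R^2$ be a rectangle centered at $0$. If $N\ge2$ distinct rational lines through $v$ have their normals in $R$, then $N\le \operatorname{area}(R)/|v|$.
\end{lem}

\begin{proof}
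By \eqref{eq;lines} the $2N$ normals point in different directions. Order them by angle. Each cyclically consecutive pair spans with $0$ a triangle in $R$, of area at least $|v|/2$ by \eqref{eq;lines}. These $2N$ triangles have disjoint interiors.
\end{proof}

\subsection{Small linear forms}

For $x\in\R^2$ and $T>1$ define a linear map of determinant $1$ by
\[
g_{x,T}(a,b,c)=\big(T^{-w_1}a,\ T^{-w_2}b,\ T(ax_1+bx_2+c)\big).
\]
The next lemma is a case of Khintchine's transference principle.

\begin{lem}\label{lem;transfer}
If $\min_{\ell\in\Z^3\setminus\{0\}}\|g_{x,T}\ell\|\to0$ as $T\to\infty$, then $x\in\Sing(w)$.
\end{lem}

\begin{proof}
Let $\xi=g_{x,T}\ell$ attain the minimum. The vectors
\[
z=\big(T^{w_1}(p_1-qx_1),\ T^{w_2}(p_2-qx_2),\ q/T\big),\qquad (p_1,p_2,q)\in\Z^3,
\]
form a lattice of covolume $1$, and $\xi\cdot z=\ell\cdot(p_1,p_2,q)\in\Z$. The cylinder given by $|\xi\cdot z|<1$ and $\operatorname{dist}(z,\R\xi)\le2\|\xi\|^{1/2}$ has volume $8\pi$, so it contains a nonzero $z$ of this lattice. Then $\xi\cdot z=0$, and hence $\|z\|\le2\|\xi\|^{1/2}$.

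Given $0<\eps<1$, we thus have $\|z\|<\eps$ for all large $T$. This forces $q\ne0$, and one of $\pm(p_1,p_2,q)$ solves \eqref{eq;system}.
\end{proof}

\section{Lower bound}\label{sec;lower}

\subsection{Construction of the fractal set}

Put $T_n=e^{n^2}$, $K_n=T_{n+1}/T_n=e^{2n+1}$ and
\[
B_n=n^{-1}T_n^{w_2},\qquad Q_n=n^{-4}T_n^{w_1}T_{n-1}^{w_2},\qquad Y_n=T_n^{-1}T_{n-1}^{-w_2}.
\]
These will be the size of the second coefficient of the $n$-th line, the denominator of the $n$-th vertex, and the maximal height of the $n$-th side of the path. Since $K_{n-1}\asymp K_n$, we have
\begin{equation}\label{eq;ratios}
B_{n+1}/B_n\asymp K_n^{w_2},\qquad Q_{n+1}/Q_n\asymp K_n,\qquad Y_{n+1}/Y_n\le 1/2.
\end{equation}

Fix an integer $n_0$, sufficiently large in terms of $w$. No implied constant will depend on $n_0$. We start from the following line and point on it:
\[
\ell_{n_0}=(1,\lceil B_{n_0}\rceil,0),\qquad v_{n_0}=(-\lceil B_{n_0}\rceil,1,\lceil Q_{n_0}\rceil).
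\]
A \emph{chain} is a finite or infinite sequence $(v_n,\ell_n)_{n\ge n_0}$ with this first term, with $v_n\in\cP$ and $\ell_n=(a_n,b_n,c_n)\in\Z^3$, whose consecutive terms satisfy
\begin{gather}
\ell_n\cdot v_{n+1}=0,\qquad Q_{n+1}\le|v_{n+1}|\le2Q_{n+1},\qquad 0<y(v_{n+1})-y(v_n)\le Y_n,\tag{P}\label{eq;P}\\
\ell_{n+1}\times\ell_n=v_{n+1},\qquad B_{n+1}\le b_{n+1}\le2B_{n+1}.\tag{L}\label{eq;L}
\end{gather}
By \eqref{eq;L}, the vector $\ell_{n+1}$ is primitive and orthogonal to $v_{n+1}$. So each $\ell_n$ is the rational line through $v_n$ and $v_{n+1}$. The bounds $Q_n\le |v_n|\le 2Q_n$ and $B_n\le b_n\le 2B_n$ hold for $n=n_0$ as well.

\begin{lem}\label{lem;slope}
In every chain the ratios $a_n/b_n$ are positive and increasing, and $a_n\ll n^{-1}T_n^{w_1}$. For $n>n_0$ we also have $a_n\gg n^{-3}T_n^{w_1}$.
\end{lem}

\begin{proof}
For $n>n_0$, the third coordinate of $\ell_n\times\ell_{n-1}=v_n$ gives
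\[
\frac{a_n}{b_n}-\frac{a_{n-1}}{b_{n-1}}=\frac{|v_n|}{b_{n-1}b_n}\asymp n^{-2}T_n^{w_1-w_2}.
\]
We have $0<a_{n_0}/b_{n_0}\le1$ and $w_1\ge w_2$. Summing, we get $a_n/b_n\ll T_n^{w_1-w_2}$, and the last increment alone gives $a_n/b_n\gg n^{-2}T_n^{w_1-w_2}$ for $n>n_0$. Now multiply by $b_n\asymp n^{-1}T_n^{w_2}$.
\end{proof}

\begin{lem}\label{lem;choices}
Consider a finite chain with last term $(v_n,\ell_n)$, and let $V$ be the set of $v_{n+1}\in\cP$ satisfying \eqref{eq;P}.
\begin{enumerate}
\item[(i)] The set $V$ is finite and $\sharp V\gg n^{-9}K_n^{1+w_1}$.
\item[(ii)] If $n>n_0$, then any interval of length $3Y_{n+1}$ contains $y(v)$ for $\ll K_n^{w_1-w_2}$ points $v\in V$.
\item[(iii)] For each $v_{n+1}\in V$ there are $\asymp K_n^{w_2}$ vectors $\ell_{n+1}$ satisfying \eqref{eq;L}.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The points of $V$ have bounded denominators and lie on a bounded segment, because $a_n\neq0$. So $V$ is finite. By Lemma \ref{lem;coset} there is $u\in\Z^3$ with $u\times v_n=\ell_n$. Consider the vectors
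\[
v=mu+jv_n,\qquad m\text{ prime},\quad m\le n^{-8}K_n^{w_1},\quad j\in\Z,\quad m\nmid j,
\]
whose third coordinate lies in $[Q_{n+1},2Q_{n+1}]$. Different pairs $(m,j)$ give different vectors. By Chebyshev's bound there are $\gg n^{-9}K_n^{w_1}$ values of $m$. For each of them the condition on the third coordinate allows $\gg K_n$ consecutive values of $j$, by \eqref{eq;ratios}. Of any two consecutive values at least one is prime to $m$.

It remains to check that each such $v$ is in $V$. Clearly $\ell_n\cdot v=0$. A common divisor of the coordinates of $v$ divides $v\times v_n=m\ell_n$, hence $m$. It then divides $jv_n=v-mu$, hence $j$. So $v$ is primitive. Finally, $Q_nQ_{n+1}\asymp n^{-8}T_{n+1}^{w_1}/Y_n$, so \eqref{eq;points} and Lemma \ref{lem;slope} give
\[
0<y(v)-y(v_n)=\frac{ma_n}{|v|\,|v_n|}\ll\frac{n^{-8}K_n^{w_1}\cdot n^{-1}T_n^{w_1}}{Q_nQ_{n+1}}\asymp\frac{Y_n}{n}.
\]
As $n_0$ is large, this difference is at most $Y_n$.

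(ii) For distinct $v,v'\in V$, \eqref{eq;points} and Lemma \ref{lem;slope} give
\[
|y(v)-y(v')|\ge\frac{a_n}{4Q_{n+1}^2}\gg T_n^{w_1-2w_2}\,T_{n+1}^{-2w_1}=\frac{Y_{n+1}}{K_n^{w_1-w_2}}.
\]
The claim follows since $K_n^{w_1-w_2}\ge1$.

(iii) By Lemma \ref{lem;coset} the solutions of $\ell\times\ell_n=v_{n+1}$ form a coset of $\Z\ell_n$. Their second coordinates form an arithmetic progression with difference $b_n$, and $B_{n+1}/b_n\asymp K_n^{w_2}$ by \eqref{eq;ratios}.
\end{proof}

In particular every finite chain can be extended. In an infinite chain
\begin{equation}\label{eq;side}
\widehat v_{n+1}-\widehat v_n=\big(y(v_{n+1})-y(v_n)\big)\,(-b_n/a_n,\,1),
\end{equation}
where $0<b_n/a_n\le b_{n_0}$. By \eqref{eq;P} and \eqref{eq;ratios}, the points $\widehat v_n$ therefore converge, uniformly over all chains, to a limit $x=(x_1,x_2)$ with
\begin{equation}\label{eq;tail}
0<x_2-y(v_n)\le2Y_n\qquad(n\ge n_0).
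\end{equation}
We call $x$ the \emph{end} of the chain, and let $\cF$ be the set of all ends. The infinite chains form a compact space in the product topology, and the end depends continuously on the chain. So $\cF$ is compact.

\subsection{Singularity and separation}

\begin{lem}\label{lem;contained}
If an infinite chain has end $x$, then
\begin{equation}\label{eq;small}
\|g_{x,T}\ell_n\|\ll 1/n\qquad\text{for }n\ge n_0\text{ and }T_n\le T\le T_{n+1}.
\end{equation}
Consequently $\cF\subset\Sing(w)$.
\end{lem}

\begin{proof}
The first two coordinates of $g_{x,T}\ell_n$ are $\ll1/n$, because $a_n\ll n^{-1}T_n^{w_1}$ and $b_n\ll n^{-1}T_n^{w_2}$. For the third, $\ell_n(\widehat v_{n+1})=0$ and \eqref{eq;side} give
\[
\ell_n(x)=\sum_{i>n}\big(y(v_{i+1})-y(v_i)\big)\Big(b_n-a_n\frac{b_i}{a_i}\Big).
\]
The last factor lies in $[0,b_n]$ since the ratios $a_i/b_i$ increase. Hence
\[
0\le\ell_n(x)\le2b_nY_{n+1}\le4n^{-1}T_{n+1}^{-1}.
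\]
This proves \eqref{eq;small}, and Lemma \ref{lem;transfer} gives the inclusion.
\end{proof}

\begin{lem}\label{lem;separation}
Let $N\ge n_0$. If two infinite chains $(v_n,\ell_n)$ and $(v_n',\ell_n')$ have ends $x,x'$ with $\|x-x'\|\le T_{N+1}^{-1-w_1}$, then $(v_n,\ell_n)=(v_n',\ell_n')$ for all $n\le N$.
\end{lem}

\begin{proof}
Let $n_0<n\le N+1$ and $T=T_n$. For $\ell\in\{\ell'_{n-1},\ell'_n\}$ we have $\|\bar\ell\|\ll n^{-1}T^{w_1}$, and so
\[
\|g_{x,T}\ell-g_{x',T}\ell\|=T|\ell(x)-\ell(x')|\ll 1/n.
\]
Together with \eqref{eq;small} for the two chains, this shows that $g_{x,T}$ maps each of $\ell_{n-1},\ell_n,\ell'_{n-1},\ell'_n$ to a vector of norm $\ll1/n$. Since $\det g_{x,T}=1$, for $\ell\in\{\ell'_{n-1},\ell'_n\}$ we obtain
\[
|v_n\cdot\ell|=|\det(\ell_n,\ell_{n-1},\ell)|\ll n^{-3}.
\]
The left side is an integer and $n_0$ is large, so it vanishes. Thus $v_n$ lies on both $\ell'_{n-1}$ and $\ell'_n$, which means that $v_n=v_n'$. For $n\le N$ the points $v_n,v_{n+1}$ and the condition $b_n>0$ determine $\ell_n$, so $\ell_n=\ell'_n$ as well.
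\end{proof}

\subsection{The lower bound calculation}

\begin{thm}\label{thm;lower}
We have $\dim_H\Sing(w)\ge\dim_H\cF\ge2-\frac1{1+w_1}$.
\end{thm}

\begin{proof}
The first inequality follows from Lemma \ref{lem;contained}. For the second, build an infinite chain at random. At step $n$ choose $v_{n+1}$ uniformly among the points satisfying \eqref{eq;P}, and then $\ell_{n+1}$ uniformly among the vectors satisfying \eqref{eq;L}. Let $\mu$ be the distribution of the end. By Lemma \ref{lem;choices} there is a constant $C\ge1$ such that, conditionally on any outcome of the earlier steps,
\begin{enumerate}
\item[(a)] a given pair $(v_{n+1},\ell_{n+1})$ is chosen with probability at most $Cn^9K_n^{-2}$;
\item[(b)] if $n>n_0$, then $y(v_{n+1})$ falls in a given interval of length $3Y_{n+1}$ with probability at most $Cn^9K_n^{-1-w_2}$.
\end{enumerate}

Let $U$ be a closed disc of small diameter $r$. Let $N$ and $M$ be the largest positive integers with
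\[
r\le T_{N+1}^{-1-w_1}\qquad\text{and}\qquad r\le T_M^{-1-w_2}.
\]
Then $n_0<N<M$. By Lemma \ref{lem;separation}, all chains ending in $U$ have the same terms up to index $N$. For $N\le n<M$ we have $r\le T_{n+1}^{-1-w_2}\le Y_{n+1}$. So by \eqref{eq;tail}, all these chains have $y(v_{n+1})$ in one interval of length $3Y_{n+1}$, which depends only on $U$ and $n$. Using (a) for $n<N$ and (b) for $N\le n<M$, we get
\begin{align*}
\mu(U)&\le(CM^9)^M\prod_{n=n_0}^{N-1}K_n^{-2}\prod_{n=N}^{M-1}K_n^{-1-w_2}\\
&=(CM^9)^M\,T_{n_0}^2\cdot T_N^{-w_1}\,T_M^{-1-w_2}.
\end{align*}
Recall that $T_n=e^{n^2}$. As $r\to0$ we therefore have
\[
T_N^{-1-w_1}=r^{1+o(1)},\qquad T_M^{-1-w_2}=r^{1+o(1)},\qquad M\ll\sqrt{\log(1/r)}.
\]
The last estimate gives $(CM^9)^MT_{n_0}^2=r^{-o(1)}$. Hence, uniformly in $U$,
\[
\mu(U)\le r^{\frac{w_1}{1+w_1}+1-o(1)}=r^{2-\frac1{1+w_1}-o(1)}.
\]
The mass distribution principle completes the proof.
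\end{proof}

\section{Best approximation and upper bound}\label{sec;upper}

\subsection{Best approximation and covering}

Fix $0<\eps\le\frac1{400}$. For $h>0$ the rectangle
\[
R(h)=\{(a,b)\in\R^2:\ |a|\le2h^{w_1}\eps^{w_2},\ |b|\le2h^{w_2}\eps^{w_1}\}
\]
has area $16\eps h$ and increases with $h$. For $v\in\cP$ let $\sigma(v)$ be the set of $v'\in\cP$ such that
\begin{equation}\label{eq;successor}
v\times v'=m\ell,\qquad 1\le m\le8\eps\,|v'|/|v|,\qquad\bar\ell\in R(|v'|/m)
\end{equation}
for some integer $m$ and some primitive $\ell\in\Z^3$. Note that such $v'$ satisfy $|v'|\ge2|v|$. Also put
\[
\beta(v)=\widehat v+[-|v|^{-1-w_1},|v|^{-1-w_1}]\times[-|v|^{-1-w_2},|v|^{-1-w_2}].
\]

\begin{lem}\label{lem;cover}
If $x\in\DI(w,\eps)$ lies on no rational line, then there are $v_0,v_1,\ldots\in\cP$ with $v_{n+1}\in\sigma(v_n)$ and $x\in\beta(v_n)$ for all $n\ge0$.
\end{lem}

\begin{proof}
For $u=(p_1,p_2,q)\in\Z^2\times\N$ put
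\[
A(u)=\max\{|qx_1-p_1|^{1/w_1},\,|qx_2-p_2|^{1/w_2}\}.
\]
These numbers are positive and have infimum $0$. Define the best approximations $u_i$, their denominators $q_i$ and their errors $A_i=A(u_i)$ as usual. Namely, $q_1=1$, each $u_i$ minimizes $A$ among vectors with denominator $q_i$, and $q_{i+1}$ is the least denominator for which $A$ takes a value below $A_i$. Then $u_i\in\cP$, the $q_i$ increase and the $A_i$ decrease. Taking $T=q_{i+1}$ in \eqref{eq;system} gives
\begin{equation}\label{eq;dirichlet}
q_{i+1}A_i<\eps
\end{equation}
for all large $i$. We drop the finitely many earlier terms. Then $x\in\beta(u_i)$ for all $i$, and $\widehat u_i\to x$.

Let $L_i$ be the rational line through $\widehat u_i$ and $\widehat u_{i+1}$. Suppose that $j>i$ and $\widehat u_j\in L_i$. Write $u_i\times u_j=m\ell$, where $m\ge1$ and $\ell=(a,b,c)$ is primitive. We claim that
\begin{equation}\label{eq;claim}
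\bar\ell\in R(q_j/m).
\end{equation}
Indeed, by \eqref{eq;points},
\[
m|a|=q_iq_j|y(u_i)-y(u_j)|\le q_jA_i^{w_2}+q_iA_j^{w_2}\le2q_jA_i^{w_2}.
\]
The same estimate with $i+1$ in place of $j$, together with \eqref{eq;dirichlet}, gives $|a|\le2q_{i+1}A_i^{w_2}\le2\eps A_i^{-w_1}$. In the weighted geometric mean of these two bounds, $A_i$ cancels:
\[
|a|\le\big(2q_jA_i^{w_2}/m\big)^{w_1}\big(2\eps A_i^{-w_1}\big)^{w_2}=2(q_j/m)^{w_1}\eps^{w_2}.
\]
Exchanging the two coordinates gives the bound for $|b|$, and \eqref{eq;claim} follows.

Call $u_i$ a \emph{corner} if $L_{i-1}\ne L_i$. There are infinitely many corners, since otherwise $x$ would lie on one of the lines $L_i$. Let $u_i,u_j$ be consecutive corners, with $i<j$. Then $\widehat u_j\in L_{j-1}=L_i$, so \eqref{eq;claim} holds with $m$ and $\ell$ as above. By \eqref{eq;claim} for the pair $u_{i-1},u_i$, the normals of $L_{i-1}$ lie in $R(q_i)$. Thus two distinct lines through $u_i$ have their normals in $R(h)$, where $h=\max\{q_i,q_j/m\}$. Lemma \ref{lem;pencil} gives $h\ge q_i/(8\eps)>q_i$. Hence $h=q_j/m$ and $m\le8\eps q_j/q_i$, so that $u_j\in\sigma(u_i)$. The corners therefore form the required sequence.
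\end{proof}

\subsection{Upper bound}

Put $\eta=20\sqrt\eps$, so that $0<\eta\le1$.

\begin{lem}\label{lem;sum}
For every $v\in\cP$,
\[
\sum_{v'\in\sigma(v)}\Big(\frac{|v|}{|v'|}\Big)^{2+\eta}\le\frac12.
\]
\end{lem}

\begin{proof}
For an integer $k\ge1$ we count the $v'\in\sigma(v)$ with $k|v|\le|v'|<(k+1)|v|$. The product $v\times v'$ determines $v'$ modulo $\Z v$, so such a $v'$ is determined by the pair $(m,\ell)$ in \eqref{eq;successor}. Since $|v'|<2k|v|$, this pair satisfies
\[
m\le16\eps k\le k,\qquad\ell\cdot v=0,\qquad\bar\ell\in R(2k|v|/m).
\]
For each such $m$ the area of the last rectangle divided by $|v|$ is $32\eps k/m\ge2$. By Lemma \ref{lem;pencil} there are at most $32\eps k/m$ possible lines, and so at most $64\eps k/m$ vectors $\ell$. Summing over $m$, we find at most $64\eps k(1+\log k)$ points $v'$.

The function $t^{-1-\eta}(1+\log t)$ decreases for $t\ge1$. Comparison with its integral bounds the sum in the lemma by
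\[
64\eps\sum_{k\ge1}\frac{1+\log k}{k^{1+\eta}}\le64\eps\Big(1+\frac1\eta+\frac1{\eta^2}\Big)\le\frac{192\eps}{\eta^2}<\frac12.\qedhere
\]
\end{proof}

\begin{thm}\label{thm;upper}
For $0<\eps\le\frac1{400}$ we have $\dim_H\DI(w,\eps)\le s:=2-\frac{1-\eta}{1+w_1}$.
\end{thm}

\begin{proof}
The rectangle $\beta(v)$ is covered by at most $2|v|^{w_1-w_2}$ squares of side $2|v|^{-1-w_1}$. The $s$-th powers of their diameters have sum
\[
\ll|v|^{w_1-w_2-(1+w_1)s}=|v|^{-2-\eta}.
\]
Fix $v_0\in\cP$, and let $E(v_0)$ be the set of $x$ admitting a sequence as in Lemma \ref{lem;cover} that starts at $v_0$. Put $S_0=\{v_0\}$ and $S_{n+1}=\bigcup_{v\in S_n}\sigma(v)$. For every $n$ the rectangles $\beta(v)$, $v\in S_n$, cover $E(v_0)$. We have $|v|\ge2^n$ on $S_n$, and Lemma \ref{lem;sum} gives
\[
\sum_{v\in S_n}|v|^{-2-\eta}\le2^{-n}.
\]
So $E(v_0)$ has $s$-dimensional Hausdorff measure zero. By Lemma \ref{lem;cover}, $\DI(w,\eps)$ is covered by the countably many sets $E(v_0)$ and the countably many rational lines. Since $s>1$, the theorem follows.
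\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;main}]
The lower bound is Theorem \ref{thm;lower}. Since $\Sing(w)\subset\DI(w,\eps)$, the upper bound follows from Theorem \ref{thm;upper} on letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;improve}]
The lower bound follows from Theorem \ref{thm;lower} and the same inclusion. The upper bound is Theorem \ref{thm;upper} when $\eps\le\frac1{400}$. For larger $\eps$ the stated bound exceeds $2$.
\end{proof}

\end{document}
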